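\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\ggc}{\mathrel{{\succ}\!\!{\succ}}}
\newcommand{\scs}{\mathsf{sc}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\OPT}{\mathsf{D}^*}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Pairwise Preference Intensities:\\ Tight Metric Distortion Below Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With ranked ballots, the optimal metric distortion of deterministic voting rules is $3$. Abbaszadeh, Ansarifar, Latifian and Seddighin showed that it still tends to $3$, as the number of alternatives grows, if agents also mark strong preferences between consecutive alternatives. We study the ballot of Abramowitz, Anshelevich and Zhu, in which an agent marks \emph{every} pair of alternatives whose distances from her differ by more than a factor $\tau$. For arbitrarily many alternatives, no deterministic rule was known to beat $3$ with this ballot either.

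We prove that the optimal distortion is exactly $\min\{\tau,3\}$ for every $\tau\geq 1+\sqrt2$. In particular, two extra bits per alternative give distortion $1+\sqrt2$, in every metric space and with no knowledge of where the alternatives lie. When agents report the exact ratios of their distances, we reduce the best known bound from $2$ to $14/9$, against a lower bound of $\sqrt2$, and we show that $k$ thresholds give $14/9+O(1/k)$. These bounds all come from one class of polynomial-time rules, which repeatedly remove the alternative with the worst score.
\end{abstract}

\section{Introduction}

A ballot determines what a voting rule can know. A ranking says which of two alternatives an agent prefers, but an agent who is almost indifferent and an agent who cares a great deal may submit the same one. It is natural to let agents say which of their preferences are strong, and to ask how much better the outcome becomes.

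The metric distortion framework \cite{ABEPS18} makes this question quantitative. Agents and alternatives are points in an unknown metric space, and an agent's cost for an alternative is her distance from it. The distortion of a rule is the worst-case ratio between the total cost of its winner and that of the best alternative. With rankings alone, the optimal deterministic distortion is $3$ \cite{ABEPS18,GHS20}.

Abbaszadeh, Ansarifar, Latifian and Seddighin \cite{AALS26} asked whether intensities can break this barrier. They use the ballot of Kahng, Latifian and Shah \cite{KLS23}, where an agent writes $\ggc$ in place of $\succ$ between two consecutive alternatives if their distances differ by a prescribed factor. Their rule does well when every agent places a $\ggc$ early in her ranking. They also prove that, for any fixed factor, the distortion of every deterministic rule is at least $3-o(1)$ as the number of alternatives grows.

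One weakness of this ballot is that small gaps accumulate unseen. Suppose the factor is $2.5$ and an agent is at distances $1,2,4,8$ from four alternatives. She reports no strong preference, although her last choice costs eight times as much as her first. The remedy is to ask the same question about all pairs. This is the model of Abramowitz, Anshelevich and Zhu \cite{AAZ19}, who solved it for two alternatives. For arbitrarily many alternatives their best bound with one threshold is about $3.35$, which is now weaker than what rankings alone achieve. With exact ratios their bound is $2$.

We show that one threshold does break the barrier, and we determine the optimal distortion for all thresholds from $1+\sqrt2$ upward.

\subsection{Related Work}

Distortion goes back to Procaccia and Rosenschein \cite{PR06}, and its metric version to Anshelevich et al.\ \cite{ABEPS18}. Gkatzelis, Halpern and Shah \cite{GHS20} gave the first deterministic rule with distortion $3$, and K{\i}z{\i}lkaya and Kempe \cite{KK22} gave a simpler one. For randomized rules on ranked ballots, Charikar and Ramakrishnan \cite{CR22} proved a lower bound of $2.1126$, and Cai et al.\ \cite{CFHRWY26} recently obtained an upper bound of $2.1248$.

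The closest work is \cite{AAZ19}. For two alternatives, it shows that the optimal distortion is $\max\{1+\frac2\tau,\frac{3\tau-1}{\tau+1}\}$ with one threshold $\tau$, and $\sqrt2$ with exact ratios. Its bounds for more alternatives are the two-alternative bounds either squared or increased by $2$. We borrow from that paper the technique of bounding each agent's contribution by a multiple of a distance between alternatives.

Anshelevich, Filos-Ratsikas, Jerrett and Voudouris \cite{AFJV25} let each agent approve the alternatives within a factor $\tau$ of her favorite. They obtain distortion $\max\{\tau,2+1/\tau\}$, and hence $1+\sqrt2$, by a rule that is also given the distances between the alternatives. Our ballot contains their approval set and more, but our rule receives no distances. The instance in our Lemma~\ref{lem:lb} is theirs.

Repeatedly removing the worst-scoring alternative is a classical idea, used in the rules of Baldwin and Coombs. Our contribution is the choice of scores and their analysis.

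\subsection{Our Contribution}

Table~\ref{tab:results} summarizes the results. All of them concern deterministic rules, general metric spaces, and any number of agents and alternatives.

\begin{table}[h]
\centering
\begin{tabular}{llll}
\toprule
Information besides the ranking & Previous upper bound & This paper & Lower bound\\
\midrule
one threshold $\tau\in[1+\sqrt2,3]$ & $3$ \cite{GHS20} & $\tau$ & $\tau$ (Lemma~\ref{lem:lb})\\
$k$ suitable thresholds & $2+o(1)$ \cite{AAZ19} & $\frac{14}{9}+\frac{27}{5k}$ & $\sqrt2$ \cite{AAZ19}\\
exact ratios & $2$ \cite{AAZ19} & $\frac{14}{9}$ & $\sqrt2$ \cite{AAZ19}\\
exact ratios, alternatives' distances & $2$ \cite{AAZ19} & $\sqrt2$ & $\sqrt2$ \cite{AAZ19}\\
\bottomrule
\end{tabular}
\caption{Bounds on the optimal distortion. The previous bounds are the best we are aware of.}
\label{tab:results}
\end{table}

Section~\ref{sec:bounds} proves our main result: with one threshold $\tau\geq1+\sqrt2$, the optimal distortion is $\min\{\tau,3\}$. For $m$ alternatives, the ballot of \cite{KLS23,AALS26} adds $m-1$ bits to a ranking, and the all-pairs ballot adds at most $2m$. This small change takes the optimal distortion from $3-o(1)$ to $1+\sqrt2$.

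The upper bound comes from a class of rules that we call \emph{Score Elimination} rules. Each agent scores the remaining alternatives relative to her least preferred one, and the alternative $b$ with the worst total score is removed. We show that no remaining alternative $a$ costs much more than $b$. The proof compares $b$ with $a$ and also with the remaining alternative $z$ farthest from $b$. An agent's scores can hide a large difference between $a$ and $b$ only if $z$ is far away. In that case the fact that $b$ was removed ahead of $z$ makes up for what was hidden.

Section~\ref{sec:exact} applies the same method to exact ratios and to several thresholds. Ten thresholds already give a deterministic rule with smaller distortion than any randomized rule on ranked ballots.

We do not settle everything. The optimal distortion remains open for a single threshold $\tau<1+\sqrt2$, and a gap between $\sqrt2$ and $14/9$ remains for exact ratios.

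\section{Preliminaries}

Let $[k]=\{1,\dots,k\}$. An election has a set $N$ of $n$ agents and a set $A$ of $m$ alternatives.

\paragraph{Metric Framework.}
Agents and alternatives lie in a metric space with distance $d$, and several of them may occupy the same point. The social cost of $a\in A$ is $\scs(a)=\sum_{i\in N}d(i,a)$.

\paragraph{Preference Elicitation.}
Every agent $i$ submits a ranking $\succ_i$ of $A$ such that $p\succ_i q$ implies $d(i,p)\leq d(i,q)$. For a threshold $\tau>1$, she \emph{strongly prefers} $p$ to $q$, written $p\ggc_i q$, if
\[
\tau\, d(i,p)<d(i,q).
\]
In a \emph{$\tau$-ballot} she reports her ranking and all her strong preferences. Reporting is mandatory, so an unmarked pair satisfies $\tau\, d(i,p)\geq d(i,q)$. The ballot of \cite{AALS26} with parameter $\alpha=1/\tau$ is the restriction to consecutive pairs, up to the convention at equality.

Given the ranking, the strong preferences are determined by recording, for each position, the first position to which it is strongly preferred, or $m+1$ if there is none. This is a nondecreasing map from $[m]$ to $[m+1]$. There are $\binom{2m}{m}\leq4^m$ such maps, so $2m$ bits suffice.

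For a set $T$ of thresholds, a \emph{$T$-ballot} contains the $\tau$-ballot for every $\tau\in T$. In an \emph{exact ballot} the agent reports the vector $(d(i,p))_{p\in A}$ up to an unknown positive factor of her own. None of these ballots compares the costs of different agents.

\paragraph{Metric Distortion.}
A voting rule $f$ maps a profile of ballots to a winner. Its distortion $\dist(f)$ is the least $D$ such that the winner $a$ satisfies $\scs(a)\leq D\cdot\scs(b)$ for every election, every metric consistent with the ballots, and every $b\in A$. We write $\OPT(\tau)$, $\OPT(T)$ and $\OPT(\mathrm{exact})$ for the infimum of $\dist(f)$ over deterministic rules using the respective ballots.

We use three published results. Rankings suffice for distortion $3$ \cite{GHS20}. Already with two alternatives, every deterministic rule has distortion at least $1+2/\tau$ with $\tau$-ballots \cite[Theorem~2]{AAZ19}, and at least $\sqrt2$ with exact ballots \cite[Theorem~1]{AAZ19}. Both lower bounds hold when the distance between the two alternatives is known.

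\section{Bounds on the Distortion}
\label{sec:bounds}

In this section we prove the following theorem.

\begin{theorem}
\label{thm:main}
For every $\tau\geq1+\sqrt2$ we have $\OPT(\tau)=\min\{\tau,3\}$. More generally, $\OPT(T)=\min\{\tau,3\}$ for every set $T$ of thresholds whose smallest element is $\tau\geq1+\sqrt2$.
\end{theorem}

\subsection{Lower Bound}

The lower bound uses a cyclic election without strong preferences. The same instance appears in \cite{AFJV25} for approval sets, and we include the argument for completeness.

\begin{lemma}
\label{lem:lb}
If $\tau>1$ is the smallest element of $T$, then $\OPT(T)\geq\min\{\tau,3\}$.
\end{lemma}

\begin{proof}
Take $m$ agents and alternatives $a_1,\dots,a_m$. Agent $i$ ranks $a_i\succ\dots\succ a_m\succ a_1\succ\dots\succ a_{i-1}$ and reports no strong preference. The profile is cyclically symmetric, so we may assume that the rule selects $a_1$.

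Let $\theta=\min\{\tau,3\}$. Put $d(i,a_j)=1$ for $j\geq i$ and $d(i,a_j)=\theta$ for $j<i$. Put any two agents, and any two alternatives, at distance $2$. Every two-step path has length at least $2$, and a two-step path from an agent to an alternative has length at least $3$. Hence $d$ is a metric. It agrees with the rankings, and it creates no strong preference because $\theta\leq\tau$. Finally,
\[
\frac{\scs(a_1)}{\scs(a_m)}=\frac{1+(m-1)\theta}{m},
\]
which tends to $\theta$ as $m\to\infty$.
\end{proof}

Together with the bound $1+2/\tau$, this gives $\OPT(\tau)\geq2$ for every single threshold $\tau$.

\subsection{Upper Bound}

We first define the class of rules and give a sufficient condition for low distortion.

\begin{definition}
Suppose that for every agent $i$ and every nonempty $Z\subseteq A$ we have a \emph{score} $s_{i,Z}:Z\to\mathbb R$ that can be computed from her ballot, with higher scores being worse. The associated \emph{Score Elimination} rule starts with $Z=A$. While $|Z|>1$, it removes from $Z$ an alternative $b$ that maximizes $\sum_{i\in N}s_{i,Z}(b)$, breaking ties arbitrarily. The last remaining alternative wins.
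\end{definition}

\begin{lemma}
\label{lem:elim}
Suppose that for every metric, every $Z\subseteq A$ and all $a,b\in Z$, there are $z\in Z$ and $\lambda,\mu\geq0$ such that every agent $i$ satisfies
\begin{equation}
\label{eq:cert}
d(i,a)-D\, d(i,b)\;\leq\;\lambda\bigl(s_{i,Z}(a)-s_{i,Z}(b)\bigr)+\mu\bigl(s_{i,Z}(z)-s_{i,Z}(b)\bigr).
\end{equation}
Then the Score Elimination rule has distortion at most $D$.
\end{lemma}

\begin{proof}
Let $a$ be the winner and $b\neq a$. Let $Z$ be the set from which $b$ was removed, so that $a\in Z$. Sum \eqref{eq:cert} over the agents. Since $b$ has the largest total score in $Z$, the right-hand side sums to at most $0$. Hence $\scs(a)\leq D\cdot\scs(b)$.
\end{proof}

The choice of $z$, $\lambda$ and $\mu$ may depend on the metric, which the rule does not know. It must not depend on the agent.

\paragraph{Notation.}
In each application, $z$ is an alternative of $Z$ farthest from $b$, and
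\[
\ell=d(a,b),\qquad B=d(z,b)\geq\ell .
\]
For a fixed agent $i$, let $w$ be her last-ranked alternative in $Z$, and write
\[
x=d(i,a),\qquad y=d(i,b),\qquad u=d(i,z),\qquad R=d(i,w).
\]
The triangle inequality and $d(w,b)\leq B$ give
\begin{equation}
\label{eq:tri}
|x-y|\leq\ell\leq x+y,\qquad u\geq B-y,\qquad y\leq R\leq B+y .
\end{equation}

For $\tau$-ballots, the scores cut each ranking in two places.

\begin{definition}
The \emph{Two-Cut} rule is the Score Elimination rule with the following scores. Let $w$ be the last alternative of $Z$ in the ranking of agent $i$. Let $h$ be her first-ranked alternative in $Z$ that she does not strongly prefer to $w$. For $p\in Z$,
\[
s_{i,Z}(p)=
\begin{cases}
1 & \text{if not } p\ggc_i w,\\
\frac12 & \text{if } p\ggc_i w \text{ but not } p\ggc_i h,\\
0 & \text{if } p\ggc_i h.
\end{cases}
\]
\end{definition}

Write $s=s_{i,Z}$. Then $s(p)=1$ if and only if $\tau\, d(i,p)\geq R$, and $s(p)=0$ if and only if $\tau\, d(i,p)<d(i,h)$. Also, $h$ is closest to $i$ among the alternatives with score $1$. This gives three facts for $p,q\in Z$.
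\begin{itemize}
\item[(S1)] If $s(p)<s(q)$, then $d(i,p)<d(i,q)$.
\item[(S2)] If $s(p)=0$ and $s(q)=1$, then $\tau\, d(i,p)<d(i,q)$.
\item[(S3)] If $s(p)\geq\frac12$, then $R\leq\tau\, d(i,h)\leq\tau^2 d(i,p)$.
\end{itemize}

\begin{lemma}
\label{lem:twocut}
Let $\tau\geq1+\sqrt2$. The Two-Cut scores satisfy \eqref{eq:cert} with
\[
D=\tau,\qquad \lambda=(\tau-1)\ell,\qquad \mu=\max\{0,B-\lambda\}.
\]
\end{lemma}

\begin{proof}
The hypothesis says that $\tau^2-2\tau-1\geq0$. We use it in four equivalent forms:
\begin{equation}
\label{eq:tau}
1+\frac1\tau\leq\tau-1,\qquad
2\leq\tau-\frac1\tau,\qquad
3-\tau\leq(\tau-1)(\tau-2),\qquad
\frac{\tau}{\tau+1}\leq\frac{\tau-1}2 .
\end{equation}
We also have $\lambda\geq\ell$, since $\tau\geq2$.

Fix an agent. Let $V=x-\tau y$ and $\delta_p=s(b)-s(p)$ for $p\in Z$. We must show that
\begin{equation}
\label{eq:goal}
V\leq-\lambda\delta_a-\mu\delta_z .
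\end{equation}
By (S1), (S2) and the triangle inequality,
\begin{equation}
\label{eq:drop}
\begin{aligned}
\delta_p=\tfrac12&\ \Longrightarrow\ d(i,p)\leq y\ \text{ and }\ d(p,b)\leq2y,\\
\delta_p=1&\ \Longrightarrow\ d(i,p)\leq y/\tau\ \text{ and }\ d(p,b)\leq(1+1/\tau)y .
\end{aligned}
\end{equation}

\medskip\noindent\emph{Case 1: $\delta_a>0$.}
By \eqref{eq:drop}, we have $-V\geq(\tau-1)y$. If $\delta_a=1$, we have the stronger bound $-V\geq(\tau-1/\tau)y$.

Suppose first that $\mu\delta_z\leq0$. It is then enough to show $\lambda\delta_a\leq-V$. If $\delta_a=\frac12$, then $\lambda\delta_a=(\tau-1)\ell/2\leq(\tau-1)y$. If $\delta_a=1$, then $\lambda\delta_a\leq(\tau-1)(1+1/\tau)y=(\tau-1/\tau)y$. Both bounds are as required.

Now suppose that $\mu\delta_z>0$, so that $\lambda+\mu=B$. If $\delta_z\geq\delta_a$, then \eqref{eq:drop} and \eqref{eq:tau} give
\[
\lambda\delta_a+\mu\delta_z\leq B\delta_z\leq(1+1/\tau)y\leq(\tau-1)y\leq-V .
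\]
Otherwise $\delta_a=1$ and $\delta_z=\frac12$, and
\[
\lambda\delta_a+\mu\delta_z\leq B\leq2y\leq(\tau-1/\tau)y\leq-V .
\]

\medskip\noindent\emph{Case 2: $\delta_a\leq0$ and $\mu\delta_z>0$.}
It is enough to show $V\leq-\mu\delta_z$. Here $\mu=B-\lambda>0$, and $V\leq\ell-(\tau-1)y$ by \eqref{eq:tri}.

If $\delta_z=1$, then $B\leq(1+1/\tau)y\leq(\tau-1)y$, so $V\leq\ell-B\leq\lambda-B=-\mu$.

If $\delta_z=\frac12$, then $2y\geq B$. Using $B>(\tau-1)\ell$ and \eqref{eq:tau},
\begin{align*}
2V+\mu&\leq2\ell-(\tau-1)B+B-(\tau-1)\ell\\
&=(3-\tau)\ell-(\tau-2)B\\
&\leq\bigl(3-\tau-(\tau-2)(\tau-1)\bigr)\ell\leq0 .
\end{align*}

\medskip\noindent\emph{Case 3: $\delta_a\leq0$ and $\mu\delta_z\leq0$.}
Both terms on the right of \eqref{eq:goal} are nonnegative, so we may assume $V>0$. Then $\tau y<x\leq R$, and hence $s(b)\leq\frac12$.

Suppose first that $s(a)=1$. If $s(b)=0$, then $V\leq x-y\leq\ell\leq\lambda=-\lambda\delta_a$. If $s(b)=\frac12$, then $x\leq\tau^2y$ by (S3), and therefore
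\[
V=\frac{\tau}{\tau+1}(x-y)+\frac{x-\tau^2y}{\tau+1}\leq\frac{\tau}{\tau+1}\,\ell\leq\frac\lambda2=-\lambda\delta_a .
\]

It remains to treat $s(a)<1$. Here the scores of $a$ and $b$ may be equal, and we need $z$. We have $\tau x<R\leq B+y$, so
\[
V=(\tau x-y)-(\tau-1)(x+y)\leq B-(\tau-1)\ell\leq\mu .
\]
It is therefore enough to show $\delta_z=-1$. By (S1) we have $\tau y<x<d(i,h)$, so $s(b)=0$. Assume for contradiction that $s(z)<1$. Then
\[
\tau(B-y)\leq\tau u<R\leq B+y,
\]
which gives $B<\frac{\tau+1}{\tau-1}y$. Hence $\tau x<B+y<\frac{2\tau}{\tau-1}y$, and so $x<\frac{2}{\tau-1}y\leq\tau y$. This contradicts $V>0$. Thus $s(z)=1$ and $\delta_z=-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is Lemma~\ref{lem:lb}. By Lemmas~\ref{lem:elim} and~\ref{lem:twocut}, the Two-Cut rule has distortion at most $\tau$, and it uses only the threshold $\tau$. For $\tau>3$, use the rule of \cite{GHS20} instead.
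\end{proof}

The Two-Cut rule takes $O(nm^2)$ time. The proof of Lemma~\ref{lem:elim} also shows that reversing the elimination order gives a ranking in which every alternative costs at most $\tau$ times as much as each alternative below it.

\section{Distortion with Finer Intensities}
\label{sec:exact}

We now turn to exact ballots, which contain everything an agent can say about the ratios of her own distances. For $p\in Z$, define the \emph{relative cost}
\[
\rho_{i,Z}(p)=\frac{d(i,p)}{\max_{q\in Z}d(i,q)},
\]
with $\rho_{i,Z}\equiv1$ if the denominator is zero. It can be read off an exact ballot. The \emph{Relative Cost} rule is the Score Elimination rule with scores $\rho_{i,Z}$.

\begin{theorem}
\label{thm:exact}
The Relative Cost rule has distortion at most $14/9$. Hence $\sqrt2\leq\OPT(\mathrm{exact})\leq14/9$.
\end{theorem}

We keep the notation of \eqref{eq:tri}. If $B=0$, then $x=y$ for every agent, and \eqref{eq:cert} holds with $\lambda=\mu=0$. Otherwise we rescale the metric so that $B=1$, which changes no score. Then $0\leq\ell\leq1$ and $R>0$.

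\begin{lemma}
\label{lem:exact}
Let $B=1$. The scores $\rho_{i,Z}$ satisfy \eqref{eq:cert} with
\[
D=\frac{14}9,\qquad\lambda=\frac{27}{20}\,\ell,\qquad
\mu=\begin{cases}
\frac5{18} & \text{if } \ell\leq\frac59,\\[2pt]
\frac5{36}(7-9\ell) & \text{if } \frac59\leq\ell\leq\frac79,\\[2pt]
0 & \text{if } \ell\geq\frac79.
\end{cases}
\]
\end{lemma}

\begin{proof}
Put $\delta=\frac59$ and $\kappa=\frac{27}{20}$, so that $D=1+\delta$, $\lambda=\kappa\ell$ and $\kappa\delta=\frac34$. Let $\Delta=x-y$. Multiply \eqref{eq:cert} by $R$ and use $u-y\geq1-2y$. It then suffices to show that
\[
F:=\kappa\ell\Delta-\mu(2y-1)-R(\Delta-\delta y)\geq0 .
\]
Since $0\leq\mu\leq\delta/2$ and $2y-1\leq y^2$, we have
\begin{equation}
\label{eq:mu}
\mu(2y-1)\leq\delta y^2/2 .
\end{equation}

\medskip\noindent\emph{Case 1: $\Delta\geq\delta y$.}
As $R\leq1+y$,
\[
F\geq\kappa\ell\Delta-\mu(2y-1)-(1+y)(\Delta-\delta y).
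\]
The right-hand side is affine in $\Delta$, and $\delta y\leq\Delta\leq\ell$. So it suffices to check the two endpoints.

At $\Delta=\delta y$, the bound $\ell\geq\delta y$ and \eqref{eq:mu} show that the value is at least $\kappa\delta^2y^2-\delta y^2/2=\delta y^2/4\geq0$.

At $\Delta=\ell$, expanding around $y=\frac12$ shows that the value equals
\begin{equation}
\label{eq:sos}
\kappa(\ell-\delta)^2+g\,\bigl(y-\tfrac12\bigr)+\delta\bigl(y-\tfrac12\bigr)^2,\qquad\text{where } g=2\delta-\ell-2\mu .
\end{equation}
For $\ell\leq\frac59$ we have $g=\delta-\ell$. For $\frac59\leq\ell\leq\frac79$ we have $g=\frac32(\ell-\delta)$. For $\frac79\leq\ell\leq1$ we have $0<g\leq\frac13\leq\frac32(\ell-\delta)$. In every range,
\[
g^2\leq3(\ell-\delta)^2=4\kappa\delta(\ell-\delta)^2 .
\]
So the quadratic \eqref{eq:sos} is nonnegative.

\medskip\noindent\emph{Case 2: $\Delta<\delta y$.}
As $R\geq y$,
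\[
F\geq\delta y^2+\Delta(\kappa\ell-y)-\mu(2y-1).
\]
If $\Delta(\kappa\ell-y)\geq0$, this is nonnegative by \eqref{eq:mu}. If $\Delta>0$ and $y>\kappa\ell$, then
\[
\Delta(y-\kappa\ell)\leq\ell(y-\kappa\ell)\leq\frac{y^2}{4\kappa}=\frac{\delta y^2}{3},
\]
and \eqref{eq:mu} again gives $F\geq0$.

The remaining possibility is $\Delta<0$ and $y<\kappa\ell$. From $x+y\geq\ell$ we get $\Delta\geq\ell-2y$, so
\[
F\geq\frac{23}9y^2-\Bigl(\frac{37}{10}\ell+2\mu\Bigr)y+\frac{27}{20}\ell^2+\mu .
\]
The discriminant of this quadratic in $y$ is
\[
\mu\Bigl(\frac{74}5\ell+4\mu-\frac{92}9\Bigr)-\frac{11}{100}\ell^2,
\]
and we check that it is never positive. For $\ell\geq\frac79$ we have $\mu=0$. For $\ell\leq\frac59$ the bracket is at most $-\frac89$. For $\frac59\leq\ell\leq\frac79$ the discriminant equals
\[
\frac{(7-9\ell)(147\ell-95)}{108}-\frac{11}{100}\ell^2=-\frac{1334.88\,\ell^2-1884\,\ell+665}{108}.
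\]
This is negative because $942^2=887364<887695.2=1334.88\cdot665$. Hence $F\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Combine Lemmas~\ref{lem:elim} and~\ref{lem:exact}. The lower bound is from \cite{AAZ19}.
\end{proof}

\subsection{Finitely Many Thresholds}

Exact ratios are an idealization. The next theorem shows that the guarantee survives rounding, with a loss that does not depend on $n$ or $m$.

\begin{theorem}
\label{thm:finite}
For $k\geq1$, let $T_k=\{(k+1)/j: j\in[k]\}$. Then $\OPT(T_k)\leq\frac{14}9+\frac{27}{5k}$.
\end{theorem}

\begin{proof}
Let $\varepsilon=1/(k+1)$. An agent strongly prefers $p$ to her last alternative in $Z$ at threshold $(k+1)/j$ exactly when $\rho_{i,Z}(p)<j\varepsilon$. So her ballot determines the score
\[
s_{i,Z}(p)=\varepsilon\cdot\bigl|\{j\in[k]:\rho_{i,Z}(p)\geq j\varepsilon\}\bigr|,
\]
which lies in $[\rho_{i,Z}(p)-\varepsilon,\ \rho_{i,Z}(p)]$. Run Score Elimination with these scores. Let $a$ be the winner, let $b\neq a$, and let $Z$ be the set from which $b$ was removed. Then
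\begin{equation}
\label{eq:round}
\sum_{i\in N}\bigl(\rho_{i,Z}(p)-\rho_{i,Z}(b)\bigr)\leq\varepsilon n\qquad\text{for all }p\in Z .
\end{equation}
If $B=0$, then $\scs(a)=\scs(b)$, so assume $B=1$. The multipliers of Lemma~\ref{lem:exact} satisfy $\lambda+\mu\leq\frac{27}{20}$. Indeed, $\mu=0$ for $\ell\geq\frac79$, and otherwise $\lambda+\mu\leq\frac{21}{20}+\frac5{18}<\frac{27}{20}$. Summing that lemma over the agents gives
\[
\scs(a)\leq\frac{14}9\,\scs(b)+\frac{27}{20}\,\varepsilon n .
\]

It remains to bound $\varepsilon n$. Every agent satisfies
\[
\rho_{i,Z}(z)-\rho_{i,Z}(b)\geq\frac{1-2y}{R}\geq1-4y .
\]
For the second inequality, if $y\leq\frac12$ then $\frac{1-2y}R\geq\frac{1-2y}{1+y}\geq1-3y$. If $y>\frac12$, then $R>\frac12$ and $\frac{1-2y}R\geq2-4y$. Now \eqref{eq:round} with $p=z$ gives $n-4\,\scs(b)\leq\varepsilon n$. Hence $\varepsilon n\leq\frac{4\varepsilon}{1-\varepsilon}\scs(b)=\frac4k\,\scs(b)$, and the theorem follows.
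\end{proof}

For $k=10$ the bound is below $2.1$, and so below the lower bound of $2.1126$ for randomized rules on ranked ballots. For $k=13$ it is below $2$, the previous bound for exact ratios.

\subsection{Known Locations of the Alternatives}

In facility location problems, the distances between the alternatives are often public. In that case the lower bound of $\sqrt2$ is attained for any number of alternatives.

\begin{theorem}
\label{thm:known}
If the rule receives exact ballots and the distances between the alternatives, then the optimal deterministic distortion is $\sqrt2$.
\end{theorem}

\begin{proof}
The lower bound is from \cite{AAZ19}. For the upper bound, write $\rho_i=\rho_{i,A}$ and $t_i=\min_{p\in A}\rho_i(p)$. If $t_i<1$, let $L_i$ be the distance between the first and last alternatives of agent $i$. If $t_i=1$, let $L_i=0$. Select an alternative $a$ that minimizes $\sum_iL_i\rho_i(a)$. With $\eta=(1+\sqrt2)/2$, it suffices to show that
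\begin{equation}
\label{eq:known}
d(i,a)-\sqrt2\,d(i,b)\leq\eta L_i\bigl(\rho_i(a)-\rho_i(b)\bigr)
\end{equation}
for every agent $i$ and every $b\in A$. This is clear if $t_i=1$.

Otherwise, drop the index $i$ and let $R=\max_{p\in A}d(i,p)$. The triangle inequality gives $(1-t)R\leq L\leq(1+t)R$. Write $r=\rho(a)$ and $r'=\rho(b)$, which both lie in $[t,1]$. The left-hand side of \eqref{eq:known} is $R(r-\sqrt2r')$. We use the identities
\[
\eta(1-t)^2-(1-\sqrt2\,t)=(\sqrt2-t)-\eta(1-t^2)=\eta\,(t-\sqrt2+1)^2\geq0 .
\]

If $r\geq\sqrt2r'$, then $r'\geq tr$ gives $(1-t)(r-\sqrt2r')\leq(1-\sqrt2\,t)(r-r')$. Hence
\[
R(r-\sqrt2r')\leq L\,\frac{1-\sqrt2\,t}{(1-t)^2}\,(r-r')\leq\eta L(r-r').
\]
If $r'\leq r<\sqrt2r'$, the left-hand side of \eqref{eq:known} is negative and the right-hand side is not. If $r<r'$, then $r\geq tr'$ gives $(1-t)(\sqrt2r'-r)\geq(\sqrt2-t)(r'-r)$. Hence
\[
R(\sqrt2r'-r)\geq L\,\frac{\sqrt2-t}{1-t^2}\,(r'-r)\geq\eta L(r'-r).\qedhere
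\]
\end{proof}

\section{Discussion and Future Work}

Preference intensities do take deterministic rules below distortion $3$, provided that they are reported for all pairs of alternatives. For thresholds of at least $1+\sqrt2$, a simple elimination rule is optimal.

The first open problem is to determine $\OPT(\tau)$ for $1<\tau<1+\sqrt2$. Our results place the distortion of the best single threshold in $[2,1+\sqrt2]$. Every inequality in \eqref{eq:tau} fails below $1+\sqrt2$, so our proof does not extend to that range.

The second is to close the gap for exact ballots. Theorem~\ref{thm:known} shows that a lower bound above $\sqrt2$ would have to exploit uncertainty about the distances between the alternatives. We conjecture that $\OPT(\mathrm{exact})=\sqrt2$.

It would also be interesting to know how much randomization adds, and whether a ranking with a single approval cut, as in \cite{AFJV25}, gives distortion below $3$ without known distances. Our rules need more than one cut, because they recompute the cuts after every elimination.

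\end{document}
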